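\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\vect}{\mathbf{vect}_\Bbbk}
\newcommand{\bim}[2]{{}_{#1}\mathcal{C}_{#2}}
\newcommand{\rd}[1]{{}^{*}#1}
\newcommand{\Hmod}{H\text{-}\mathbf{Mod}(\mathcal{B})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\ide}{Id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
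\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:complete}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Morita Classes of Algebras with Isomorphic $\mathcal{B}$-Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M15; Secondary 16D90, 16T05, 17B37}
\keywords{braided commutative algebra, exact algebra, full center, integral, Morita invariant}

\begin{document}

\begin{abstract}
Laugwitz and Walton showed that Morita equivalent algebras in a $\cB$-central monoidal category $\cC$ have isomorphic $\cB$-centers, and asked when the converse holds. We show that the $\cB$-center is invariant under a coarser relation, which we call $\cB$-Morita equivalence. It is a complete invariant of this relation for exact algebras in any tensor category with enough projectives, over any field. For finite $\cB$, we deduce that the $\cB$-center determines ordinary Morita classes in every such $\cC$ if and only if each simple algebra in $\cB$ is Morita equivalent to a commutative one. When $\cB$ is the category of vector spaces, this extends the completeness of the full center, due to Kong--Runkel, Davydov--M\"uger--Nikshych--Ostrik and Shimizu--Yadav, beyond finite tensor categories. We give applications to small quantum groups, and show by example that projectives are needed.
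\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a field $\Bbbk$. The aim of this paper is to determine how much of an algebra is remembered by its $\cB$-center. Let $\cB$ be a braided monoidal category and $\cC$ a $\cB$-central monoidal category. To an algebra $A$ in $\cC$, Laugwitz and Walton \cite{LW} attach a commutative algebra $Z_\cB(A)$ in the relative monoidal center $\cZ_\cB(\cC)$. When $\cB$ is the category of vector spaces, this is Davydov's \emph{full center} $Z(A)$ \cite{Dav}. Other choices of $\cB$ turn module algebras over a quantum Borel algebra into braided commutative module algebras over the whole quantum group.

\smallskip

Morita equivalent algebras have isomorphic $\cB$-centers \cite[Theorem~3.26]{LW}, and \cite[Question~3.28]{LW} asks for conditions on $\cB$, on $\cC$, and on the algebras under which a converse holds. For the full center of simple algebras over an algebraically closed field, the converse was proved by Kong--Runkel for modular categories \cite{KR}, by Davydov--M\"uger--Nikshych--Ostrik for fusion categories in characteristic zero \cite[Proposition~4.8]{DMNO}, and recently by Shimizu--Yadav for finite tensor categories \cite{SY2}. For general $\cB$ it is false, since an Azumaya algebra in $\cB$ has the same $\cB$-center as the unit object. We therefore first identify the relation that the $\cB$-center does detect.

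\smallskip

Call an $A$-bimodule \emph{$\cB$-generated} if it is a quotient of $b\otimes A$ for some $b\in\cB$. Call algebras $A$ and $A'$ \emph{$\cB$-Morita equivalent} if there are bimodules $Y$, $Y'$ and bimodule epimorphisms
\[
Y\otimes_{A'}Y'\twoheadrightarrow A,\qquad Y'\otimes_AY\twoheadrightarrow A'
\]
whose sources are $\cB$-generated [Definition~\ref{def:BMorita}]. Morita equivalence is the case in which both maps are isomorphisms. We show that $\cB$-Morita equivalent algebras have isomorphic $\cB$-centers, assuming only that $\cC$ is abelian with right exact tensor product [Theorem~\ref{thm:invariance}]. Our main result is the converse, in the following setting:
\begin{itemize}
\item[$(\star)$] $\cB$ is a braided tensor category, and $\cC$ is a $\cB$-central tensor category with enough projectives.
\end{itemize}
Neither category has to be finite or semisimple, and the braiding may be degenerate. Centers are computed in the ind-completion of $\cC$. An algebra $A$ in $\cC$ is \emph{exact} if $P\otimes M$ is a projective $A$-module for each projective $P\in\cC$ and each $A$-module $M$. For finite $\cC$, these are the finite products of simple algebras \cite{CSZ}.

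\begin{introA}
In setting $(\star)$, two exact algebras in $\cC$ have isomorphic $\cB$-centers if and only if they are $\cB$-Morita equivalent. Moreover, every algebra isomorphism between their $\cB$-centers is induced by a $\cB$-Morita equivalence.
\end{introA}

Say that $Z_\cB$ is \emph{complete on $\cC$} if exact algebras in $\cC$ with isomorphic $\cB$-centers are Morita equivalent. For finite $\cB$, we obtain the following answer to the question of Laugwitz and Walton.

\begin{introB}
For a braided finite tensor category $\cB$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every simple algebra in $\cB$ is Morita equivalent to a commutative algebra.
\item[(b)] $Z_\cB$ is complete on every $\cB$-central tensor category with enough projectives.
\item[(c)] $Z_\cB$ is complete on $\Hmod$ for some Hopf algebra $H$ in $\cB$.
\end{enumerate}
\end{introB}

Here are three consequences of these theorems and their proofs.
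\begin{itemize}
\item Over an algebraically closed or finite field, the full center is complete on every tensor category with enough projectives [Corollary~\ref{cor:full}]. Without projectives, it can fail to distinguish simple separable algebras [Proposition~\ref{prop:noproj}].
\item If $\cB$ is a fusion category over an algebraically closed field of characteristic zero, then only finitely many Morita classes of simple exact algebras share a given $\cB$-center [Proposition~\ref{prop:fibers}].
\item At suitable roots of unity, the Morita classes of simple $u_q(\mathfrak g^-)$-module algebras with $\cB$-center $u_q(\mathfrak n^-)$ are indexed by a nontrivial finite orthogonal group. If the modules are graded by the root lattice instead, then $Z_\cB$ is complete [Proposition~\ref{prop:uq}].
\end{itemize}

\smallskip

For finite $\cC$, Shimizu and Yadav recover a module category $\mathcal M$ by identifying the modules in $\cC$ over its full center with $\mathcal M\boxtimes\mathcal M^{\mathrm{op}}$. We argue differently, by constructing an \emph{integral} in $Z_\cB(A)$. Through an isomorphism $Z_\cB(A)\cong Z_\cB(A')$, this integral acts on $A$-$A'$-bimodules, and any nonzero image of the action yields a $\cB$-Morita equivalence. Shimizu and Yadav also prove that every Lagrangian algebra is a full center; we do not generalize that part of their theorem.

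\smallskip

Several other works are closely related. When $\cC=\cB$ is a nondegenerate braided fusion category, the algebras with a given $\cB$-center can be read off from \cite[Corollary~3.8]{DNO}. Our description of $Z_\cB(A)$ by natural transformations follows \cite[Section~6]{Dav} and the adjoint algebras of Shimizu \cite{Shi2} and Mombelli \cite{Mom}. For finite $\cC$ over an algebraically closed field, Lemma~\ref{lem:selflink} is close to the Galois correspondences of \cite[Theorem~4.10]{DMNO} and \cite{SY1}. The construction of the integral draws on relative modular objects \cite{Shi1} and Nakayama functors \cite{SS}.

\medskip

Section~\ref{sec:prelim} contains preliminaries. We prove invariance in Section~\ref{sec:BMorita} and its converse in Section~\ref{sec:converse}, and we compare $\cB$-Morita and ordinary Morita equivalence in Section~\ref{sec:complete}. Section~\ref{sec:uq} treats small quantum groups. Section~\ref{sec:sharp} discusses the hypotheses and ends with some questions.

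\section{Categorical preliminaries}\label{sec:prelim}

We fix conventions in Section~\ref{sec:notation}, describe the $\cB$-center in terms of bimodules in Section~\ref{sec:Bcenter}, and collect standard facts on exact algebras in Section~\ref{sec:exact}.

\subsection{Notation and conventions}\label{sec:notation}

Our general reference is \cite{EGNO}. The monoidal categories $\cB$ and $\cC$ are $\Bbbk$-linear and abelian, with unit $I$ and with $\otimes$ right exact in each variable. A \emph{tensor category} is moreover essentially small, locally finite and rigid, with $\End(I)=\Bbbk$. Its tensor product is exact and its unit is simple. Monoidal functors between tensor categories are assumed exact, and antipodes are assumed invertible. We write $\vect$ for the category of finite-dimensional vector spaces.

\smallskip

Let $\Psi$ be the braiding of $\cB$. A \emph{$\cB$-central} structure on $\cC$ is a braided monoidal functor from $(\cB,\Psi^{-1})$ to the monoidal center $\cZ(\cC)$, with faithful underlying functor $\rT\colon\cB\to\cC$. We often write $b$ for the image of $b\in\cB$. Half-braidings are denoted by $c_{Z,X}\colon Z\otimes X\to X\otimes Z$. The \emph{relative monoidal center} $\cZ_\cB(\cC)$ is the full subcategory of those $Z\in\cZ(\cC)$ with $c_{Z,b}\circ c_{b,Z}=\ide$ for all $b\in\cB$. For instance, the category $\Hmod$ of modules over a Hopf algebra $H$ in $\cB$ is $\cB$-central, where $\rT$ assigns the trivial action \cite[Section~3.1]{LW}.

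\smallskip

For algebras $R$, $A$ in $\cC$, let $\bim RA$ be the category of $R$-$A$-bimodules, and put $\cC_A=\bim IA$. Right exact $\cC$-module functors $\cC_R\to\cC_A$, and their morphisms, are given by bimodules and bimodule morphisms; cf. \cite[Proposition~7.11.1]{EGNO}. So Morita equivalence amounts to the existence of an invertible bimodule. A nonzero algebra is \emph{simple} if it has no proper nonzero two-sided ideal, and \emph{prime} if the product of any two nonzero ideals is nonzero.

\begin{notation}
Juxtaposition of bimodules, or of bimodule morphisms, denotes the tensor product over the algebra between them. An object also stands for its identity morphism. Composition is always written as $\circ$.
\end{notation}

\subsection{The $\cB$-center}\label{sec:Bcenter}

For $Z\in\cZ(\cC)$, identify $Z\otimes A$ with $A\otimes Z$ via $c_{Z,A}$. Right multiplication on the former and left multiplication on the latter define an $A$-bimodule $Z_A$, and $Z\mapsto Z_A$ is a monoidal functor. For $W\in\bim RA$, the half-braiding is a bimodule isomorphism
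\[
c_{Z,W}\colon Z_RW=Z\otimes W\longrightarrow W\otimes Z=WZ_A .
\]
It is natural and multiplicative in both $Z$ and $W$, and $c_{Z,Z'_A}=(c_{Z,Z'})_A$; see \cite{Sch}. We drop the subscript of $Z$ inside a product of bimodules.

\smallskip

For $Z\in\cZ_\cB(\cC)$, let $\cF_A(Z)$ be the space of bimodule morphisms $Z_A\to A$. Elements $f_1\in\cF_A(Z_1)$ and $f_2\in\cF_A(Z_2)$ have a product $f_1f_2\in\cF_A(Z_1\otimes Z_2)$. Restriction along the unit of $A$ identifies $\cF_A(Z)$ with the space of morphisms $z\colon Z\to A$ such that
\begin{equation}\label{eq:central}
m_A\circ(z\otimes A)=m_A\circ(A\otimes z)\circ c_{Z,A}.
\end{equation}
Thus the definition in \cite[Section~3.3]{LW} takes the following form.

\begin{definition}
The \emph{$\cB$-center} of $A$ is an object $K=Z_\cB(A)$ of $\cZ_\cB(\cC)$ representing $\cF_A$. If $\zeta\in\cF_A(K)$ is the universal element, then the multiplication of $K$ is determined by $\zeta\circ(m_K)_A=\zeta\zeta$, and its unit corresponds to $\ide_A\in\cF_A(I)$.
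\end{definition}

For $\cC=\cB$, the $\cB$-center of $A$ is its left center $C^l(A)\subseteq A$ \cite[Section~3.6]{LW}.

\smallskip

Each $f\in\cF_A(Z)$ acts on each $W\in\bim RA$ by
\[
\rho_W(f):=(Wf)\circ c_{Z,W}\colon ZW\to W .
\]
This is natural in $W$ and $Z$, and $\rho_A(f)=f$. Multiplicativity of $c$ gives
\begin{equation}\label{eq:rho}
\rho_{XW}(f)=(X\rho_W(f))\circ(c_{Z,X}W),\qquad
\rho_W(f_1f_2)=\rho_W(f_1)\circ(Z_1\rho_W(f_2)).
\end{equation}

\subsection{Exact algebras}\label{sec:exact}

The next lemma is well known for finite tensor categories. We include a proof because we use it more generally.

\begin{lemma}\label{lem:exact}
Let $A$, $A'$ be exact algebras in a tensor category $\cC$ with enough projectives.
\begin{enumerate}
\item The functor $\otimes_A$ is exact in each variable, and $\bim AA$ has enough projectives.
\item Each $Y\in\bim A{A'}$ has duals $Y^*,\rd Y\in\bim{A'}A$, with bimodule morphisms
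\[
\ev\colon Y^*Y\to A',\quad \coev\colon A\to YY^*,\quad
\ev'\colon Y\,\rd Y\to A,\quad \coev'\colon A'\to\rd Y\,Y
\]
satisfying the zigzag identities.
\item If $A$, $A'$ are simple and $Y\neq0$, then $\ev$ and $\ev'$ are epic, $\coev$ is monic, and tensoring with $Y$ on either side is faithful.
\item The algebra $A$ is a finite product of simple exact algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $M,N\in\cC_A$ we have $\Hom_A(X\otimes M,N)\cong\Hom(X,(M\otimes_A\rd N)^*)$, with duals taken in $\cC$ \cite[Example~7.9.8]{EGNO}. Taking $X$ projective shows that $M\otimes_A-$ is exact. For a left module $L$, tensor $0\to L'\to A\otimes L\to L\to0$ with a short exact sequence of right modules. The snake lemma then shows that $-\otimes_AL$ is exact. Every bimodule is a quotient of a projective bimodule $A\otimes P\otimes A$ with $P$ projective.

(2) The right adjoint of $-\otimes_AY$ is given by the internal Hom out of $Y$, so it is exact. The adjunction is one of $\cC$-module functors since $\cC$ is rigid. Hence the adjoint is $-\otimes_{A'}Y^*$ for a bimodule $Y^*$, and the unit and counit give $\coev$ and $\ev$. By (1), the same argument applies to left modules and gives $\rd Y$.

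(3) The four morphisms are nonzero, and $A$, $A'$ are simple bimodules. Faithfulness follows by tensoring with a dual and using that $\ev$ or $\ev'$ is epic.

(4) Let $J$ be an ideal and $Q=A/J$. The morphism $JQ\to Q$ is both monic and zero, so $JQ=0$. Regard $Q^*$ as an ideal of $A$, and put $J_0=J\cap Q^*$. Then $\Hom(J_0,Q^*)=\Hom(J_0Q,A)=0$, so $J_0=0$. Comparing lengths gives $A=J\oplus Q^*$. So $A$ is a product of simple algebras, whose module categories are direct summands of $\cC_A$.
\end{proof}

The following result is used only from Section~\ref{sec:complete} onwards.

\begin{theorem}[{\cite[Theorem~7.1]{CSZ}}]\label{thm:CSZ}
For an algebra in a finite tensor category over any field, the following are equivalent: it is exact; it has no nonzero nilpotent ideal; it is a finite product of simple algebras. \qed
\end{theorem}

In particular, prime algebras in a finite tensor category are simple.

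\section{$\cB$-Morita equivalence}\label{sec:BMorita}

Here $\cC$ is any $\cB$-central monoidal category, and algebras are arbitrary. In Section~\ref{sec:link} we study bimodules on which two central actions agree. We use them in Section~\ref{sec:invariance} to strengthen \cite[Theorem~3.26]{LW}.

\subsection{Linking bimodules}\label{sec:link}

\begin{definition}
Take $Z\in\cZ_\cB(\cC)$, $f\in\cF_A(Z)$ and $f'\in\cF_{A'}(Z)$. A bimodule $Y\in\bim A{A'}$ \emph{links $f$ to $f'$} if $\rho_Y(f')=fY$ as morphisms $ZY\to Y$. An $A$-bimodule is \emph{$\cB$-generated} if it is a quotient of $b_A$ for some $b\in\cB$.
\end{definition}

\begin{lemma}\label{lem:link}
Retain the notation above.
\begin{enumerate}
\item If $Y$ links $f$ to $f'$, then $\rho_{WY}(f')=\rho_W(f)Y$ for all $W\in\bim RA$. If also $Y_1$ links $f'$ to $f''$, then $YY_1$ links $f$ to $f''$.
\item The bimodules linking $f$ to $f'$ are closed under finite direct sums and subquotients.
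\item If $Y$ links $f$ to $f'$, then $Y^*$ and $\rd Y$ link $f'$ to $f$, whenever they exist.
\item A $\cB$-generated $A$-bimodule links every $f\in\cF_A(Z)$ to itself.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:rho}, $\rho_{WY}(f')=(WfY)\circ(c_{Z,W}Y)=\rho_W(f)Y$. Applying this to $Y_1$ gives $\rho_{YY_1}(f'')=\rho_Y(f')Y_1=fYY_1$.

(2) Both $\rho_Y(f')$ and $fY$ are natural in $Y$, and $Z\otimes-$ preserves epimorphisms.

(3) By the zigzag identities, part (1), and naturality of $\rho$,
\begin{align*}
\rho_{Y^*}(f)&=(\ev Y^*)\circ(\rho_{Y^*}(f)YY^*)\circ(ZY^*\coev)\\
&=(\ev Y^*)\circ(\rho_{Y^*Y}(f')Y^*)\circ(ZY^*\coev)=f'Y^*,\\
f'\,\rd Y&=(\rd Y\ev')\circ(\rho_{\rd YY}(f')\,\rd Y)\circ(Z\coev'\rd Y)\\
&=(\rd Y\ev')\circ(\rho_{\rd Y}(f)\,Y\,\rd Y)\circ(Z\coev'\rd Y)=\rho_{\rd Y}(f).
\end{align*}

(4) Naturality of $c_{b,-}$ gives $b_Af=(fb_A)\circ c_{b,Z_A}$. Since $Z\in\cZ_\cB(\cC)$, the inverse of $c_{b,Z_A}$ is $c_{Z,b_A}$. So $\rho_{b_A}(f)=fb_A$, and (2) applies.
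\end{proof}

\subsection{Invariance of the $\cB$-center}\label{sec:invariance}

\begin{definition}\label{def:BMorita}
A \emph{$\cB$-Morita equivalence} between algebras $A$ and $A'$ is a pair $Y\in\bim A{A'}$, $Y'\in\bim{A'}A$ such that $YY'$ and $Y'Y$ are $\cB$-generated and admit bimodule epimorphisms $e\colon YY'\to A$ and $e'\colon Y'Y\to A'$.
\end{definition}

No compatibility between $e$ and $e'$ is required. Such pairs compose because $Yb_{A'}Y'\cong b_AYY'$, so we obtain an equivalence relation. It is implied by Morita equivalence because $A=I_A$.

\begin{theorem}\label{thm:invariance}
Let $(Y,Y')$ be a $\cB$-Morita equivalence between $A$ and $A'$. Then $Y$ links each $f\in\cF_A(Z)$ to a unique $f'\in\cF_{A'}(Z)$, and $f\mapsto f'$ is a natural isomorphism $\cF_A\cong\cF_{A'}$ preserving products and units. Thus, if one of $Z_\cB(A)$ and $Z_\cB(A')$ exists, then so does the other, and $(Y,Y')$ induces an isomorphism $Z_\cB(A)\cong Z_\cB(A')$ of algebras in $\cZ_\cB(\cC)$.
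\end{theorem}

\begin{proof}
Put $U=Y'Y$ and $g=e'\circ(\rho_{Y'}(f)Y)\colon ZU\to A'$. By Lemma~\ref{lem:link}, $YY'$ links $f$ to itself, and so $\rho_{UY'}(f)=\rho_{Y'}(f)YY'$. Naturality of $\rho$ with respect to $e'Y'$ now gives
\[
g\circ(Ze'U)=e'\circ(e'U)\circ(\rho_{Y'}(f)YU)=e'\circ(gU)=g\circ(ZUe').
\]
Let $\iota\colon N\to U$ be the kernel of $e'$. Precomposing with $Z\iota U$ gives $g\circ(Z\iota)\circ(ZNe')=0$, hence $g\circ(Z\iota)=0$. As $Ze'$ is the cokernel of $Z\iota$, we get $g=f'\circ(Ze')$ for some $f'\in\cF_{A'}(Z)$. By \eqref{eq:rho},
\[
\rho_Y(f')\circ(ZYe')=(Yg)\circ(c_{Z,Y}U)=(Ye')\circ(\rho_{YY'}(f)Y)=(fY)\circ(ZYe').
\]
Since $ZYe'$ is epic, $Y$ links $f$ to $f'$. The linking equation determines $Yf'$, hence $e'f'=f'\circ(e'Z)$, and hence $f'$.

By symmetry, $Y'$ links $f'$ to a unique $f''\in\cF_A(Z)$. Then $YY'$ links $f$ to both $f''$ and $f$. So $ef''=ef$, and $f''=f$. The same holds with $A$ and $A'$ exchanged, so $f\mapsto f'$ is bijective. It is natural by uniqueness. Finally, $Y$ links $\ide_A$ to $\ide_{A'}$, and it links $f_1f_2$ to $f_1'f_2'$ by \eqref{eq:rho}.
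\end{proof}

If $E$ is an algebra in $\cB$, then $E_A=\rT(E)\otimes A$ is an algebra in $\bim AA$, and so in $\cC$.

\begin{lemma}\label{lem:transport}
Suppose that $\rT$ is right exact. If $E$, $E'$ are $\cB$-Morita equivalent algebras in $\cB$, then $E_A$ and $E'_A$ are $\cB$-Morita equivalent for every algebra $A$ in $\cC$.
\end{lemma}

\begin{proof}
The functor $X\mapsto X_A$ on $\cB$ is monoidal and right exact. So it preserves bimodules, their relative tensor products, and epimorphisms. It sends $b_E$ to $b_{E_A}$, because $\rT$ lifts to a braided functor.
\end{proof}

\begin{example}\label{ex:Azumaya}
An algebra $E$ in $\cB$ is \emph{Azumaya} if the functor $\cB\to{}_E\cB_E$, $b\mapsto b_E$, and its analogue for the reverse braiding are equivalences \cite[Theorem~3.1]{VZ}. If $\cB$ is a semisimple tensor category, then there is an epimorphism $E\to I$ in $\cB$, so $(E,E)$ is a $\cB$-Morita equivalence between $I$ and $E$. Therefore $A$ and $\rT(E)\otimes A$ have the same $\cB$-center for every algebra $A$ in $\cC$.
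\end{example}

\section{Integrals and the converse}\label{sec:converse}

From now on $\cB$ and $\cC$ are tensor categories. Algebras and bimodules lie in $\cC$ unless stated otherwise, while $\cB$-centers are computed in the ind-completion $\hC$. This is a $\cB$-central Grothendieck category whose tensor product is exact and preserves colimits. We construct $Z_\cB(A)$ in Section~\ref{sec:balanced}, construct the integral in Section~\ref{sec:integral}, and prove the main theorem in Section~\ref{sec:mainresult}.

\subsection{Balanced families}\label{sec:balanced}

Call a natural transformation $\theta$ indexed by $\bim RA$ \emph{balanced} if $\theta_{Wb_A}=\theta_Wb_A$ for all $W\in\bim RA$ and $b\in\cB$.

\begin{proposition}\label{prop:families}
Every algebra $A$ in $\cC$ has a $\cB$-center $(K,\zeta)$. Moreover, let $R$ be an algebra in $\cC$ and $V$ an $R$-bimodule in $\hC$. Then
\[
t\longmapsto\big(\rho_W(\zeta)\circ(tW)\colon VW\to W\big)_{W\in\bim RA}
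\]
is a bijection from the bimodule morphisms $t\colon V\to K_R$ to the balanced natural families of bimodule morphisms $VW\to W$.
\end{proposition}

\begin{proof}
For $V\in\hC$ and $X\in\cC$, let $\Bal(V,X)$ be the space of balanced natural families of $A$-module morphisms $V\otimes M\to X\otimes M$, where $M\in\cC_A$. The functor $\Bal(-,I)$ sends colimits to limits. So it is represented by some $K\in\hC$, with universal family $\kappa$. Consider the maps
\begin{align}
\Hom(V,X\otimes K)&\to\Bal(V,X), & u&\mapsto(X\otimes\kappa_M)\circ(u\otimes M),\label{eq:bij1}\\
\Hom(V,K\otimes X)&\to\Bal(V,X), & u&\mapsto\kappa_{X\otimes M}\circ(u\otimes M).\label{eq:bij2}
\end{align}
The first is bijective because $\Bal(X^*\otimes V,I)\cong\Bal(V,X)$ by duality. The second is bijective because $\Bal(V\otimes\rd X,I)\cong\Bal(V,X)$, through the mutually inverse assignments
\[
\theta\mapsto\theta_{X\otimes M}\circ(V\otimes\coev'_X\otimes M),\qquad
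\eta\mapsto(\ev'_X\otimes M)\circ\eta_{\rd X\otimes M}.
\]
So there is a unique isomorphism $c_{K,X}\colon K\otimes X\to X\otimes K$ with
\begin{equation}\label{eq:half}
(X\otimes\kappa_M)\circ(c_{K,X}\otimes M)=\kappa_{X\otimes M}.
\end{equation}
By injectivity of \eqref{eq:bij1}, it is natural and multiplicative in $X$. It extends by filtered colimits to a half-braiding on $\hC$. Under the isomorphism $c_{b,M}\colon b\otimes M\to Mb_A$, the condition that $\kappa$ is balanced reads
\[
\kappa_{b\otimes M}\circ(c_{b,K}\otimes M)=b\otimes\kappa_M .
\]
With \eqref{eq:half} and \eqref{eq:bij1}, this gives $c_{K,b}\circ c_{b,K}=\ide$. Thus $K\in\cZ_\cB(\hC)$.

\smallskip

Take $Z\in\cZ_\cB(\hC)$. By \eqref{eq:bij1} and \eqref{eq:half}, a morphism $Z\to K$ in $\hC$ respects half-braidings exactly when its family $\theta\in\Bal(Z,I)$ satisfies
\begin{equation}\label{eq:modnat}
\theta_{X\otimes M}=(X\otimes\theta_M)\circ(c_{Z,X}\otimes M).
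\end{equation}
Given such a family, put $f=\theta_A$. Naturality with respect to the action $a\colon M\otimes A\to M$ gives
\[
\theta_M\circ(Z\otimes a)=a\circ(M\otimes f)\circ(c_{Z,M}\otimes A).
\]
For $M=A$ this says that $f$ is left $A$-linear, so $f\in\cF_A(Z)$. For general $M$ it says that $\theta_M=\rho_M(f)$. Conversely, for $f\in\cF_A(Z)$ the family $\rho(f)$ satisfies \eqref{eq:modnat}, and it is balanced by Lemma~\ref{lem:link}(1),(4). Hence $K$ represents $\cF_A$, with $\zeta=\kappa_A$ and $\kappa=\rho(\zeta)$.

\smallskip

Now take $R$ and $V$ as in the statement. The family attached to $t$ is balanced by Lemma~\ref{lem:link}. If we regard $t$ as a morphism $V\to R\otimes K$, then the component of this family at $R\otimes M$ is $(R\otimes\kappa_M)\circ(t\otimes M)$. So the assignment is injective by \eqref{eq:bij1}.

Conversely, let $\theta$ be a balanced family. By \eqref{eq:bij1}, there is $t\colon V\to R\otimes K$ in $\hC$ with $\theta_{R\otimes M}=(R\otimes\kappa_M)\circ(t\otimes M)$. Since each $\theta_{R\otimes M}$ is left $R$-linear, so is $t$. Let $r$ be the right action on $V$. Naturality of $\theta$ with respect to $m_R\otimes M$, together with \eqref{eq:half} and \eqref{eq:bij1}, gives
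\[
t\circ r=(m_R\otimes K)\circ(R\otimes c_{K,R})\circ(t\otimes R).
\]
So $t$ is a bimodule morphism. Its family equals $\theta$, since each $W$ is a quotient of $R\otimes W$.
\end{proof}

\begin{remark}
If $\cC$ is finite, then a balanced family is determined by its value on a projective generator of $\cC_A$. So $\Hom(P,K)$ is finite-dimensional for a projective generator $P$ of $\cC$, and $K$ lies in $\cC$. In this case the ind-completion is not needed.
\end{remark}

\subsection{Relative integrals}\label{sec:integral}

A left integral of a finite-dimensional Hopf algebra maps every module into its invariants. We need an analogue in which the trivial modules are replaced by any tensor subcategory. In this subsection, juxtaposition denotes the tensor product of $\cD$.

\begin{proposition}\label{prop:integral}
Let $\cD$ be a locally finite abelian rigid monoidal category with simple unit $\mathbf 1$ and enough projectives. Let $\cG$ be a full subcategory containing $\mathbf 1$ and closed under finite direct sums, subquotients, tensor products and duals.
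\begin{enumerate}
\item The category $\cG$ has enough projectives. In each of $\cD$ and $\cG$, the projective and the injective objects coincide.
\item There are $V\in\cD$ and a nonzero natural transformation $\theta_W\colon VW\to W$, $W\in\cD$, such that the image of each $\theta_W$ lies in $\cG$, and $\theta_{Wd}=\theta_Wd$ for all $d\in\cG$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Each $X\in\cD$ has a largest quotient $\pi(X)$ in $\cG$. The functor $\pi$ is left adjoint to the exact inclusion, so it preserves projectives, and $\cG$ has enough of them. In either category, tensor products with a projective $P$ are projective. So tensoring with $P$ splits short exact sequences, and $\Hom(P^*,-)\cong\Hom(\mathbf 1,P\otimes-)$ is exact. The same holds for $\rd P$. Since duality exchanges projectives and injectives, the two classes coincide; cf. \cite[Proposition~6.1.3]{EGNO}.

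\smallskip

(2) The injective hull $J$ of $\mathbf 1$ in $\cD$ is an indecomposable projective. Let $\beta$ be its simple top. We claim that
\begin{equation}\label{eq:duality}
\Hom(\mathbf 1,P)\cong\Hom(P,\beta)^*
\end{equation}
naturally in the projective object $P$, where the star denotes the $\Bbbk$-linear dual. Both sides vanish on indecomposable projectives not isomorphic to $J$. At $J$, both are simple modules over the local ring $\End(J)$, so they are isomorphic. Such an isomorphism is natural on indecomposable projectives and extends to direct sums, which proves the claim. Likewise, there is a simple $\beta_0\in\cG$ with $\Hom(\mathbf 1,Q)\cong\Hom(Q,\beta_0)^*$, naturally in the projective object $Q$ of $\cG$.

Put $V=\beta_0\beta^*$. The map $\Hom(P,\beta)\cong\Hom(\beta^*P,\mathbf 1)\to\Hom(VP,\beta_0)$ given by tensoring with $\beta_0$ is injective. Dualizing, we obtain a natural surjection
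\[
\tau_P\colon\Hom(\mathbf 1,\pi(VP))\cong\Hom(\pi(VP),\beta_0)^*=\Hom(VP,\beta_0)^*
\twoheadrightarrow\Hom(P,\beta)^*\cong\Hom(\mathbf 1,P).
\]
For $d,d'\in\cG$ we have $\Hom(Xd,d')\cong\Hom(X,d'd^*)\cong\Hom(\pi(X)d,d')$. Hence $\pi(Xd)=\pi(X)d$ as quotients of $Xd$. So there are maps
\[
\Hom(d,\pi(VP))\cong\Hom(\mathbf 1,\pi(VPd^*))\xrightarrow{\ \tau_{Pd^*}\ }\Hom(\mathbf 1,Pd^*)\cong\Hom(d,P),
\]
natural in $d\in\cG$ and in $P$. By the Yoneda lemma, they are induced by morphisms $\bar\theta_P\colon\pi(VP)\to P$, natural in $P$. As every object of $\cG$ is a dual, $\bar\theta_P$ is characterized by
\begin{equation}\label{eq:char}
(\bar\theta_Pd)\circ x=\tau_{Pd}(x)\qquad\text{for all } d\in\cG \text{ and } x\colon\mathbf 1\to\pi(VP)d .
\end{equation}
Both $\bar\theta_{Pd}$ and $\bar\theta_Pd$ satisfy \eqref{eq:char} for the projective $Pd$, so they are equal. Also $\bar\theta_J\ne0$, because $\tau_J\neq0$.

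Let $\theta_P$ be the composite $VP\to\pi(VP)\to P$. Using projective presentations, extend $\theta$ to a natural transformation on $\cD$. Given an epimorphism $P\to W$ with $P$ projective, the image of $\theta_W$ is a quotient of that of $\theta_P$, so it lies in $\cG$. Finally, $\theta_{Wd}$ and $\theta_Wd$ agree after precomposition with the epimorphism $VPd\to VWd$.
\end{proof}

\subsection{Main result}\label{sec:mainresult}

\begin{theorem}\label{thm:main}
In setting $(\star)$, exact algebras $A$, $A'$ in $\cC$ are $\cB$-Morita equivalent if and only if $Z_\cB(A)\cong Z_\cB(A')$ as algebras in $\cZ_\cB(\hC)$. Every such isomorphism is induced by a $\cB$-Morita equivalence in $\cC$.
\end{theorem}

The proof rests on two lemmas, for which we use the following notation.

\begin{notation}\label{not:main}
Let $A$, $A'$ be simple exact algebras with $\cB$-centers $(K,\zeta)$ and $(K',\zeta')$. Let $\cG_A\subseteq\bim AA$ consist of the subquotients of the bimodules $b_A$, $b\in\cB$. By Lemma~\ref{lem:exact}, Proposition~\ref{prop:integral} applies to this subcategory and gives $V$ and $\theta$. The family $\theta$ is balanced. So Proposition~\ref{prop:families} gives a nonzero bimodule morphism $t\colon V\to K_A$, the \emph{integral}, with
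\[
\theta_W=\rho_W(\zeta)\circ(tW)\qquad\text{for all } W\in\bim AA .
\]
\end{notation}

\begin{lemma}\label{lem:selflink}
For $X\in\bim AA$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is $\cB$-generated;
\item[(ii)] $X$ links $\zeta$ to itself;
\item[(iii)] $X\in\cG_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:link}(4) gives (i)$\Rightarrow$(ii). Assume (ii). By Lemma~\ref{lem:link}(1), $\theta_{WX}=\theta_WX$ for all $W$. Choose $W$ such that the image $d\in\cG_A$ of $\theta_W$ is nonzero. Then $dX$ is the image of $\theta_{WX}$, so it lies in $\cG_A$. Since $X$ is a quotient of $d^*dX$, we get (iii).

Assume (iii). Then $X$ is a quotient of a projective object $Q$ of $\cG_A$. The object $Q$ is also injective in $\cG_A$, and it is a subquotient of some $b_A$. So it is a direct summand of $b_A$, and (i) follows.
\end{proof}

\begin{lemma}\label{lem:nonzero}
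Let $\phi\colon K\to K'$ be a monic algebra morphism in $\cZ_\cB(\hC)$, and put $\xi=\zeta'\circ\phi_{A'}\in\cF_{A'}(K)$. Then some nonzero $Y\in\bim A{A'}$ links $\zeta$ to $\xi$.
\end{lemma}

\begin{proof}
We first show that $t$ satisfies the defining equation of a left integral:
\begin{equation}\label{eq:integral}
(m_K)_A\circ(Kt)=\zeta t\colon\ KV\to K_A .
\end{equation}
By \eqref{eq:rho}, the families attached to the two sides are $\rho_W(\zeta)\circ(K\theta_W)$ and $\zeta\theta_W$. These agree, because the image of $\theta_W$ lies in $\cG_A$ and so links $\zeta$ to itself. Thus \eqref{eq:integral} follows from Proposition~\ref{prop:families}.

Now let the integral act on $W\in\bim A{A'}$ through $\phi$:
\[
\theta'_W:=\rho_W(\xi)\circ(tW)=\rho_W(\zeta')\circ\big((\phi_A\circ t)W\big)\colon VW\to W .
\]
Since $\phi_A$ is monic, $\phi_A\circ t\neq0$. By Proposition~\ref{prop:families}, applied to the algebra $A'$ with $R=A$, some $\theta'_W$ has nonzero image $Y\subseteq W$. As $\phi$ is multiplicative, $\xi\xi=\xi\circ(m_K)_{A'}$. So \eqref{eq:rho} and \eqref{eq:integral} give
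\[
\rho_W(\xi)\circ(K\theta'_W)=\rho_W(\xi\xi)\circ(KtW)=\rho_W(\xi)\circ(\zeta tW)=\zeta\theta'_W .
\]
Cancelling the epimorphism $KVW\to KY$ and the inclusion $Y\subseteq W$, we get $\rho_Y(\xi)=\zeta Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One implication is Theorem~\ref{thm:invariance}, applied in $\hC$. For the other, let $\phi\colon Z_\cB(A)\to Z_\cB(A')$ be an algebra isomorphism.

Write $A=\prod_iA_i$ with each $A_i$ simple and exact. Then $\cF_A=\prod_i\cF_{A_i}$, so $Z_\cB(A)=\prod_iZ_\cB(A_i)$. Each $\cF_{A_i}(I)$ is a division ring by Schur's lemma. So the factors correspond to the primitive central idempotents of $\Hom(I,Z_\cB(A))$, and $\phi$ matches them with the factors of $Z_\cB(A')$. A direct sum of $\cB$-Morita equivalences between the factors is a $\cB$-Morita equivalence between the products. We may therefore assume that $A$ and $A'$ are simple.

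Take any nonzero $Y$ linking $\zeta$ to $\xi$, as provided by Lemma~\ref{lem:nonzero}, and put $Y'=Y^*\oplus\rd Y$. The evaluations give epimorphisms $YY'\to A$ and $Y'Y\to A'$. By Lemma~\ref{lem:link}, $YY'$ links $\zeta$ to itself, and $Y'Y$ links $\xi$ to itself. Since $\phi$ is invertible, $Y'Y$ also links $\zeta'$ to itself. By Lemma~\ref{lem:selflink} for $A$ and for $A'$, both bimodules are $\cB$-generated. So $(Y,Y')$ is a $\cB$-Morita equivalence. It induces $\phi$ because $Y$ links $\zeta$ to $\xi$.
\end{proof}

\section{Connection to Morita equivalence}\label{sec:complete}

We now ask when a $\cB$-Morita equivalence can be replaced by an ordinary one. Section~\ref{sec:obstruction} locates the obstruction in $\cB$. The criterion is proved in Section~\ref{sec:criterion}, and Section~\ref{sec:conseq} gives consequences.

\subsection{The obstruction algebra}\label{sec:obstruction}

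Keep setting $(\star)$ and Notation~\ref{not:main}, and fix an algebra isomorphism $\phi\colon K\to K'$. Let $\cL\subseteq\bim A{A'}$ consist of the bimodules linking $\zeta$ to $\zeta'\circ\phi_{A'}$. This category is nonzero and closed under subquotients, and it is a left $\cB$-module category via $Y\mapsto b_AY$. The proof of Theorem~\ref{thm:main} shows that
\begin{equation}\label{eq:generated}
YY^*,\quad Y^*Y\quad\text{and}\quad\rd Y\,Y\quad\text{are $\cB$-generated for all } Y\in\cL .
\end{equation}

\begin{lemma}\label{lem:Lambda}
For nonzero $Y\in\cL$, the algebra $\Lambda=YY^*$ is simple and Morita equivalent to $A'$.
\end{lemma}

\begin{proof}
By definition $Y\otimes_{A'}Y^*=\Lambda$. With $U=Y^*Y$, the bimodule $Y^*\otimes_\Lambda Y$ is the coequalizer of $\ev U$ and $U\ev$. This is $A'$, because $\ev$ is epic. So $Y$ is an invertible $\Lambda$-$A'$-bimodule. Hence $\bim\Lambda\Lambda\simeq\bim{A'}{A'}$ as monoidal categories, and the unit $\Lambda$ is simple.
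\end{proof}

For the rest of this subsection, assume that $\rT$ has a right adjoint; this is automatic if $\cB$ is finite. For $Y\in\cL$, the functor
\[
b\longmapsto\Hom(b_AY,Y)\cong\Hom(b_A,YY^*)
\]
is a left exact subfunctor of the representable functor $\Hom_\cC(\rT(-),YY^*)$. It is therefore represented by an ind-subobject of an object of $\cB$, that is, by an object $E(Y)$ of $\cB$. As an internal endomorphism object, $E=E(Y)$ is an algebra acting on $Y$ by a universal morphism $a\colon E_AY\to Y$. The mate
\[
\epsilon=(aY^*)\circ(E\coev)\colon E_A\to YY^*
\]
is an algebra morphism. It is epic by \eqref{eq:generated}, since every morphism $b_A\to YY^*$ factors through it.

\begin{lemma}\label{lem:obstruction}
Let $Y\in\cL$ be nonzero, and put $E=E(Y)$.
\begin{enumerate}
\item The algebra $E$ is prime.
\item Every algebra in $\cB$ that is Morita equivalent to $E$ is isomorphic to $E(Y_1)$ for some nonzero $Y_1\in\cL$.
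\item If $E$ is commutative, then $Y$ is an invertible bimodule.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J$ be a nonzero ideal of $E$. By the universal property, $\epsilon$ is nonzero on $J_A$. Since $\epsilon$ is epic, $\epsilon(J_A)$ is an ideal of the simple algebra $YY^*$, so it equals $YY^*$. Hence the product of two nonzero ideals of $E$ also maps onto $YY^*$, and is nonzero.

\smallskip

(2) For an algebra $F$ in $\cB$ acting on an object $M$ of $\cL$, the canonical morphism $F\to E(M)$ is invertible if and only if
\begin{equation}\label{eq:test}
\Hom_{F\text{-}F}(X,F)\to\Hom_F(X\otimes_FM,M),\qquad g\mapsto g\otimes_FM,
\end{equation}
is bijective for every $F$-bimodule $X$. Indeed, for $X=F\otimes b\otimes F$ this is the map $\Hom(b,F)\to\Hom(b_AM,M)$, and both sides of \eqref{eq:test} send cokernels to kernels.

Let $N$ be an invertible $E'$-$E$-bimodule. Then $Y_1=N\otimes_EY$ is a quotient of $N_AY$, so it lies in $\cL$. The equivalences $N\otimes_E-\otimes_EN^{-1}$ and $N\otimes_E-$ carry the bijections \eqref{eq:test} for $(E,Y)$ to those for $(E',Y_1)$. Thus $E(Y_1)\cong E'$, and in particular $Y_1\ne0$.

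\smallskip

(3) We claim that every bimodule morphism $\mu\colon YU\to Y$, with $U$ a $\cB$-generated $A'$-bimodule, satisfies
\begin{equation}\label{eq:commute}
\mu\circ(aU)=a\circ(E\mu).
\end{equation}
Precomposing with an epimorphism, we may take $U=b_{A'}$. By the universal property, $\mu=a\circ c_{E,Y}^{-1}\circ(Yg_{A'})$ for some $g\colon b\to E$. So we may take $U=E_{A'}$ and $\mu=a\circ c_{E,Y}^{-1}$. Naturality of $c_{E,-}$ and associativity of the action then give
\[
\mu\circ(aU)=a\circ(Ea)\circ c_{E,E_AY}^{-1}
=a\circ\big((m_E\circ c_{E,E}^{-1})_AY\big)\circ(Ec_{E,Y}^{-1}).
\]
Since $m_E\circ c_{E,E}^{-1}=m_E$, the right side is $a\circ(E\mu)$. This proves the claim.

Apply \eqref{eq:commute} to $U=\rd Y\,Y$ and $\mu=\ev'Y$. With $h=\ev'\circ\,(a\,\rd Y)$, it reads
\[
hY=a\circ(E\ev'Y).
\]
Tensoring with $Y$ is faithful, so $h$ vanishes on the kernel of the epimorphism $E\ev'$. Thus $h=f\circ(E\ev')$ for some $f\colon E_A\to A$, and $a=fY$. Consequently $\epsilon=\coev\circ f$. As $\epsilon$ is epic, the monomorphism $\coev$ is invertible. By the zigzag identity, $Y\ev$ is invertible. Since tensoring with $Y$ is exact and faithful, $\ev$ is invertible too.
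\end{proof}

\begin{proposition}\label{prop:sufficient}
In setting $(\star)$, suppose that $\rT$ has a right adjoint and that every prime algebra in $\cB$ is Morita equivalent to a commutative algebra. Then every algebra isomorphism between $\cB$-centers of exact algebras in $\cC$ is induced by a Morita equivalence.
\end{proposition}

\begin{proof}
Reduce to simple algebras as in the proof of Theorem~\ref{thm:main}. By Lemma~\ref{lem:obstruction}(1),(2), some nonzero $Y\in\cL$ has $E(Y)$ commutative. By Lemma~\ref{lem:obstruction}(3), this $Y$ is invertible.
\end{proof}

\subsection{The completeness criterion}\label{sec:criterion}

\begin{theorem}\label{thm:complete}
For a braided finite tensor category $\cB$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every simple algebra in $\cB$ is Morita equivalent to a commutative algebra.
\item[(b)] $Z_\cB$ is complete on every $\cB$-central tensor category with enough projectives.
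\item[(c)] $Z_\cB$ is complete on $\Hmod$ for some Hopf algebra $H$ in $\cB$.
\end{enumerate}
\end{theorem}

\begin{proof}
Prime algebras in $\cB$ are simple by Theorem~\ref{thm:CSZ}, so Proposition~\ref{prop:sufficient} gives (a)$\Rightarrow$(b). Taking $H=I$ gives (b)$\Rightarrow$(c).

Assume (c), and let $E$ be a simple algebra in $\cB$. Its left center $S=Z_\cB(E)$ is commutative, so $Z_\cB(S)=S$. The inclusions of two nonzero subobjects $J_1,J_2\subseteq S$ correspond to nonzero elements $f_i\in\cF_E(J_i)$. These are epic since $E$ is simple. The product $J_1\otimes J_2\to S$ corresponds to the epimorphism $f_1f_2$, so it is nonzero. Hence $S$ is prime, and both $E$ and $S$ are simple and exact by Theorem~\ref{thm:CSZ}.

By Theorem~\ref{thm:main} for $\cC=\cB$, the algebras $E$ and $S$ are $\cB$-Morita equivalent. By Lemma~\ref{lem:transport} and Theorem~\ref{thm:invariance}, $\rT(E)$ and $\rT(S)$ have isomorphic $\cB$-centers. They are simple, hence exact, in the finite tensor category $\Hmod$. So they are Morita equivalent by (c). Forgetting the $H$-action on an invertible bimodule gives a Morita equivalence between $E$ and $S$.
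\end{proof}

\subsection{Consequences}\label{sec:conseq}

For $\cB=\vect$, Theorem~\ref{thm:complete} and Wedderburn's structure theorem give the following.

\begin{corollary}\label{cor:full}
The full center is complete on every tensor category over $\Bbbk$ with enough projectives if and only if every finite-dimensional division algebra over $\Bbbk$ is commutative. In particular, this holds if $\Bbbk$ is algebraically closed or finite. \qed
\end{corollary}

When $Z_\cB$ is not complete, Theorem~\ref{thm:main} still restricts its fibers.

\begin{proposition}\label{prop:fibers}
In setting $(\star)$, suppose that $\Bbbk$ is algebraically closed of characteristic zero and that $\cB$ is a fusion category. Let $A$ be a simple exact algebra in $\cC$.
\begin{enumerate}
\item The simple exact algebras $A'$ with $Z_\cB(A')\cong Z_\cB(A)$ form finitely many Morita classes.
\item Suppose that $b\mapsto b_A$ is fully faithful. Then a simple exact algebra $A'$ has $Z_\cB(A')\cong Z_\cB(A)$ if and only if it is Morita equivalent to $\rT(E)\otimes A$ for an Azumaya algebra $E$ in $\cB$.
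\end{enumerate}
\end{proposition}

\begin{proof}
(1) The tensor category $\cG_A$ is finite, and $\cB\to\cG_A$ is surjective. Such a functor preserves projectives \cite[Theorem~6.1.16]{EGNO}, so $\cG_A$ is a fusion category. By Lemma~\ref{lem:Lambda} and \eqref{eq:generated}, each $A'$ is Morita equivalent to a simple algebra $\Lambda=YY^*$ in $\cG_A$. The module category of $\Lambda$ in $\cG_A$ is indecomposable, and it is semisimple by Theorem~\ref{thm:CSZ}. A fusion category has finitely many such module categories \cite[Section~9.1]{EGNO}. Finally, algebras that are Morita equivalent in $\cG_A$ are Morita equivalent in $\cC$.

(2) One direction is Example~\ref{ex:Azumaya}. For the other, $\cB\to\cG_A$ is now an equivalence, so $\Lambda\cong E_A$ for a simple algebra $E$ in $\cB$. By \eqref{eq:generated}, the $\Lambda$-bimodule $\Lambda\otimes_A\Lambda=Y(Y^*Y)Y^*$ is a quotient of some $Yb_{A'}Y^*\cong b_\Lambda$. So the $E$-bimodule $E\otimes E$ is a quotient of $b_E$. Every $E$-bimodule is a quotient of some $E\otimes X\otimes E\cong X_E\otimes_E(E\otimes E)$, and hence $\cB\to{}_E\cB_E$ is surjective. The two categories have the same Frobenius--Perron dimension, so this functor is an equivalence \cite[Corollary~7.16.7, Proposition~6.3.4]{EGNO}. By \cite[Proposition~4.2]{ENO}, one such equivalence suffices for the module category $\cB_E$ to be invertible, which means that $E$ is Azumaya \cite[Section~3]{DN}.
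\end{proof}

\section{Example: Module algebras over $u_q(\mathfrak g^-)$}\label{sec:uq}

We apply the results above to the small quantum groups of \cite[Section~8.3]{LW}. All modules and algebras in this section are finite-dimensional.

\begin{notation}
Let $\Bbbk$ be algebraically closed of characteristic zero. Let $\mathfrak g\ne0$ be a semisimple Lie algebra, with root lattice $L$ and symmetrized Cartan form $\lambda\cdot\mu$. Let $q$ be a root of unity of odd order $n\geq3$, with $n$ prime to the determinant of this form. Put $\Gamma=L/nL$, and let $O(\Gamma)$ be the group of automorphisms of $\Gamma$ preserving $\lambda\mapsto q^{\lambda\cdot\lambda}$.
\begin{itemize}
\item Let $\cB_\Gamma$ and $\cB_L$ be the categories of vector spaces graded by $\Gamma$ and by $L$, with braiding given by $q^{\lambda\cdot\mu}$.
\item Let $H=u_q(\mathfrak n^-)$, a Hopf algebra in both categories. The $H$-modules in $\cB_\Gamma$ are the modules over the Borel part $u_q(\mathfrak g^-)$.
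\end{itemize}
Recall from \cite[Section~4.3]{LW} that $Z_\cB(\Bbbk)=H$, with the adjoint action.
\end{notation}

\begin{proposition}\label{prop:uq}
Let $\cC=\Hmod$.
\begin{enumerate}
\item For $\cB=\cB_\Gamma$, only finitely many Morita classes of simple algebras in $\cC$ have any given $\cB$-center. Those with $\cB$-center $H$ are in bijection with $O(\Gamma)$. In particular, $Z_\cB$ is not complete on $\cC$.
\item For $\cB=\cB_L$, the $\cB$-center is complete on $\cC$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Finiteness is Proposition~\ref{prop:fibers}(1). Since $\rT$ is fully faithful, Proposition~\ref{prop:fibers}(2) shows that the classes with $\cB$-center $H$ are those of $\rT(E)$ with $E$ Azumaya. By forgetting the $H$-action, we see that $\rT(E)$ and $\rT(E')$ are Morita equivalent only if $E$ and $E'$ are. The braiding of $\cB$ is nondegenerate, so Morita classes of Azumaya algebras correspond to classes of braided autoequivalences of $\cB$; see \cite[Section~3]{DN} and \cite[Section~5.4]{ENO}. These form the group $O(\Gamma)$ \cite[Section~8.4]{EGNO}, which contains $-1\neq1$.

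(2) The free $H$-modules give enough projectives, and taking $H$-invariants is right adjoint to $\rT$. Let $E$ be a prime algebra in $\cB$, and regard its grading as an action of a torus. The Jacobson radical of $E$ is stable and nilpotent, so it is zero. The torus is connected, so it fixes the central idempotents of $E$. Hence $E$ is a matrix algebra. Projective representations of a torus lift to linear ones, so $E\cong V\otimes V^*$ for some $V\in\cB$. Thus $E$ is Morita equivalent to $\Bbbk$, and Proposition~\ref{prop:sufficient} applies.
\end{proof}

\begin{example}
For $\mathfrak g=\mathfrak{sl}_2$, we have $O(\Gamma)=\{a\in\mathbb Z/n\mathbb Z\mid a^2=1\}$. So exactly $2^s$ Morita classes of simple module algebras over the Taft algebra have $\cB$-center $H$, where $s$ is the number of primes dividing $n$. A nontrivial one is the class of $E=\Bbbk[v]/(v^n-1)$, with $v$ of degree $1\in\Gamma$ and trivial $H$-action. Indeed, $C^l(E)=\Bbbk$, so Theorem~\ref{thm:main} and Lemma~\ref{lem:transport} give $Z_\cB(E)\cong H$, while $E$ is not a matrix algebra.
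\end{example}

\section{On the hypotheses of the main result}\label{sec:sharp}

We show in Sections~\ref{sec:noproj} and~\ref{sec:nonexact} that Theorem~\ref{thm:main} and Corollary~\ref{cor:full} fail without projectives and without exactness. Section~\ref{sec:questions} lists what remains open here.

\subsection{A tensor category without projectives}\label{sec:noproj}

Let $\Bbbk$ be algebraically closed of characteristic zero. Let $Q=\{\pm1\}^2$ act coordinatewise on $\mathbb G_a^2$, and let $\cC$ be the category of finite-dimensional rational representations of $G=\mathbb G_a^2\rtimes Q$. Let $V$ be the two-dimensional irreducible projective representation of $Q$. Then $A=\End(V)$ is a simple separable algebra in $\cC$, on which $\mathbb G_a^2$ acts trivially.

\begin{proposition}\label{prop:noproj}
The algebras $A$ and $\Bbbk$ have isomorphic full centers, but they are not $\vect$-Morita equivalent.
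\end{proposition}

\begin{proof}
An object $Z$ of $\cZ(\hC)$ is a rational $G$-module with an action of $\mathcal O(G)$ that is equivariant for conjugation. The components of $G$ give a decomposition $Z=\bigoplus_{s\in Q}Z_s$ in $\cZ(\hC)$. Let $\cB\subseteq\cC$ be the symmetric subcategory of representations of $Q$. Then $Z$ lies in $\cZ_\cB(\hC)$ exactly when $Z=Z_1$.

Suppose that $s_i=-1$. Conjugation by the $i$-th copy of $\mathbb G_a$ translates the coordinate $x_i$ on the component $s$. So a generator $\partial$ of its Lie algebra satisfies $\partial x_i-x_i\partial=1$ on $Z_s$. As $\partial$ is locally nilpotent, every $z\in Z_s$ can be written as
\[
z=\partial\sum_{j\geq0}\frac{(-1)^j}{(j+1)!}\,x_i^{j+1}\partial^jz .
\]
Hence for $s\neq1$, every $G$-linear map from $Z_s$ to $A$ or to $\Bbbk$ is zero. It follows that $Z(A)=Z_\cB(A)$ and $Z(\Bbbk)=Z_\cB(\Bbbk)$. These are isomorphic by Example~\ref{ex:Azumaya}, since $A$ is Azumaya in $\cB$.

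Nonzero right and left $A$-modules have the form $Y=V_1\otimes V^*$ and $Y'=V\otimes V_2$. As projective representations of $Q$, the spaces $V_1$ and $V_2$ are sums of copies of $V$ and $V^*$. So $Y\otimes_AY'=V_1\otimes V_2$ contains the regular representation of $Q$, and it is not $\vect$-generated.
\end{proof}

\subsection{A non-exact algebra}\label{sec:nonexact}

Take $\cB=\cC=\vect$, and let $A$ be the algebra of upper triangular $2\times2$ matrices, with diagonal idempotents $e_1$, $e_2$. Its center is $\Bbbk$. If a left module $Y$ and a right module $Y'$ admit a bimodule epimorphism $Y\otimes Y'\to A$, then $e_2Y\otimes Y'e_1\neq0$. Since $e_2Ae_1=0$, the bimodule $Y\otimes Y'$ is not a quotient of a sum of copies of $A$. So $A$ and $\Bbbk$ are not $\vect$-Morita equivalent.

\subsection{Questions}\label{sec:questions}

Theorem~\ref{thm:invariance} applies to the infinite-dimensional module algebras of \cite[Sections~6--8]{LW}, but our converse does not.

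\begin{question}
For which algebras in $\hC$ does the conclusion of Theorem~\ref{thm:main} hold?
\end{question}

For finite $\cC$ over an algebraically closed field, the full centers of simple algebras are exactly the Lagrangian algebras \cite{SY2}.

\begin{question}
Which commutative algebras in $\cZ_\cB(\hC)$ are $\cB$-centers of exact algebras?
\end{question}

\end{document}
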